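\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\lb}{\underline{v}}
\newcommand{\ub}{\overline{v}}
\newcommand{\Cb}{\mathcal{C}}
\newcommand{\Fb}{\mathcal{F}}
\newcommand{\Gb}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ratio}{\mathrm{Ratio}}

\title{Robust Pricing by Rescaling Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Problem definition:} A seller knows the conversion rates at finitely many prices and asks what fraction of the optimal revenue a randomized price guarantees. Bahamou, Besbes and Mouchtaki showed that, for both general and regular value distributions, it suffices to check an explicit one-parameter family of distributions.
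\textbf{Methodology/results:} We give a short, self-contained proof of their theorem. Take a feasible demand curve and multiply it by the constant that lifts it to the upper envelope at its optimal price. The scaled curve lies above a member of the family and has the same optimal revenue, so that member is at least as bad for the seller at every price. This observation replaces the nested optimization, the monotonicity analysis and the regret reformulation of the original proof.
\textbf{Managerial implications:} The same inequality yields a linear program that certifies a near-optimal pricing policy on an arbitrary price grid, with an explicit error bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider a monopolist who has tried a few prices and has recorded the fraction of customers who bought at each of them. These records fix a few points of the demand curve and leave the rest of it uncertain. A natural way to judge a pricing policy is then to ask what share of the full-information revenue it secures against every demand curve through those points.

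Computing this guarantee is an optimization over an infinite-dimensional set. The main theorem of \citet{BBM}, henceforth BBM, reduces it to a search over one real number, the price that turns out to be optimal. Their results on the value of data and on price experiments all rest on this reduction.

Our goal is to prove the reduction as simply as possible. The starting point is that the ratio of earned revenue to optimal revenue does not change when demand is multiplied by a constant. Scaling demand up breaks the equalities imposed by the data, but it keeps the curve above the data, and this is all that the comparison requires.

\subsection{Main Contributions}

\noindent\textbf{A proof by rescaling.}
Theorem~\ref{thm:main} is Theorem~1 of BBM, for both distribution classes, any number of observations and any randomized price. The original proof fixes an optimal price and its conversion rate, and solves the resulting inner problem (their Proposition~1 and Lemmas A-1 to A-3). It then optimizes over that rate through a monotonicity lemma proved by cases (Lemmas A-5 and A-6). Finally, it establishes a regret statement and converts it back to ratios (Theorem A-1 and Lemma A-4).

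Our proof has two steps, each about a paragraph long. We check that the candidate distributions are feasible (Lemma~\ref{lem:feasible}), as BBM must also do. We then compare a scaled demand curve with a candidate (Proposition~\ref{prop:scaling}). The second step replaces the inner problem, the analysis of the candidates' revenue curves, the monotonicity lemma and the passage through regret. The only other ingredient is the classical description of regularity by convexity, which we also prove. The regret statement of BBM becomes a corollary.

\medskip
\noindent\textbf{Near-optimal policies on any grid.}
The scaling inequality also holds at prices that are not optimal. In Section~\ref{sec:lp} we use this to obtain a linear program with the same type of guarantee as Theorem~2 of BBM. The program differs from theirs. It places no admissibility condition on the grid, and its error constant is explicit.

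\subsection{Literature Review}

Pricing for the worst-case ratio was studied by \citet{EM}, who treat conversion-rate data for discrete distributions without shape restrictions. \citet{ABBpoint} prove the one-dimensional reduction for a single observed price, for regular and monotone hazard rate distributions, and introduce a discretized linear program. BBM extend the reduction to any number of prices. The theorem, the envelopes and the candidate family in this paper are theirs, and we know of no other proof of the theorem at this generality.

The equivalence between regularity and convexity of the reciprocal of demand is well known; see \citet{MM}, \citet{Ewerhart} and \citet{GJZ}. The chord bounds that follow from it are the single-crossing bounds of \citet{ABBsamples}, on which BBM rely. \citet{CCC} use the same envelopes in a supplier's pricing problem. The regret criterion of Corollary~\ref{cor:regret} is studied for robust pricing by \citet{Anunrojwong}.

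Our argument also draws on two familiar ideas. One is to replace a regular distribution by a polygonal one, as with the triangular revenue curves of \citet{Alaei}. The other is to rescale the variable so as to fix the denominator of a ratio, as in fractional programming \citep{CharnesCooper}. What we add is their combination in Proposition~\ref{prop:scaling} and the proofs that follow from it.

\section{Problem Formulation}\label{sec:model}

A buyer's value $v$ has an unknown distribution $F$ on $[\lb,\ub]$, where $0\le \lb<\ub<\infty$. We describe $F$ by its \emph{demand curve} $D_F(p)=\mathbb{P}_{v\sim F}(v\ge p)$. The demand curves are exactly the non-increasing, left-continuous functions from $[\lb,\ub]$ to $[0,1]$ that equal $1$ at $\lb$. Throughout, $1/0=\infty$ and $1/\infty=0$.

\medskip
\noindent\textbf{Pricing mechanisms and performance.}
A mechanism is a probability distribution $\Psi$ over prices in $[\lb,\ub]$. We write $\Rev(p\mid F)=p\,D_F(p)$ and
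\[
\Rev(\Psi,F)=\int \Rev(p\mid F)\,d\Psi(p),\qquad
\opt(F)=\max_p\Rev(p\mid F),\qquad
\Ratio(\Psi,F)=\frac{\Rev(\Psi,F)}{\opt(F)}.
\]
The maximum is attained because revenue is upper semicontinuous, and a maximizer is called an \emph{optimal price}. The ratio is undefined only for the point mass at zero. We leave that distribution out whenever ratios, regrets or optimal prices are considered.

\medskip
\noindent\textbf{Distribution classes.}
The \emph{general} class $\Gb$ consists of all distributions on $[\lb,\ub]$. A distribution is in the \emph{regular} class $\Fb$ if its support is an interval $[a,b]$, it has a positive density $f$ on $(a,b)$ with any remaining mass at $b$, and its virtual value $\phi(v)=v-D_F(v)/f(v)$ is non-decreasing on $(a,b)$. Point masses are regular.

\medskip
\noindent\textbf{Performance for a given information set.}
The data are pairs $\I=\{(p_i,q_i):0\le i\le N+1\}$, ordered by price, from $(\lb,1)$ to $(\ub,0)$. For $\Cb\in\{\Gb,\Fb\}$, the feasible set is
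\[
\Cb(\I)=\{F\in\Cb:\ D_F(p_i)=q_i\text{ for all }i\},
\]
and we assume throughout that it is non-empty. \emph{Nature's problem} is to compute $\inf_{F\in\Cb(\I)}\Ratio(\Psi,F)$. Let $\Sb(\I)$ be the set of prices that are optimal for some $F\in\Cb(\I)$.

Deleting repeated pairs, and all pairs with a zero rate except the first, does not change $\Cb(\I)$. After relabeling, we may therefore assume that $N\ge0$ and
\[
\lb=p_0<\dots<p_{N+1}\le\ub,\qquad 1=q_0\ge\dots\ge q_N>q_{N+1}=0.
\]
Feasible demand vanishes from $p_{N+1}$ on, so $\Sb(\I)\subseteq[p_0,p_{N+1})$.

\section{Reduction of Nature's Problem}\label{sec:reduction}

In Section~\ref{sec:shape} we define the upper envelope of feasible demand. In Section~\ref{sec:candidates} we define the candidate distributions and state the scaling inequality. Section~\ref{sec:main} gives the reduction. All proofs are in Appendix~\ref{app:reduction}.

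\subsection{Shape of Feasible Distributions}\label{sec:shape}

We use regularity only through the following classical fact.

\begin{lemma}[Regularity as convexity]\label{lem:convex}
A distribution $F$ on $[\lb,\ub]$ is regular if and only if the function $1/D_F:[\lb,\ub]\to[1,\infty]$ is convex.
\end{lemma}

For $0\le j\le N-1$, let $\ell_j$ be the affine function through $(p_j,1/q_j)$ and $(p_{j+1},1/q_{j+1})$. For every other index $j$, let $\ell_j\equiv1$. The \emph{upper envelope} at a price $r\in[p_i,p_{i+1})$, $0\le i\le N$, is
\begin{equation}\label{eq:u}
u(r)=
\begin{cases}
q_i & \text{if }\Cb=\Gb,\\[2pt]
1/\max\{\ell_{i-1}(r),\ell_{i+1}(r)\} & \text{if }\Cb=\Fb.
\end{cases}
\end{equation}

\subsection{Candidate Worst-case Distributions}\label{sec:candidates}

For $r\in[p_0,p_{N+1})$, call the points of $\I\cup\{(r,u(r))\}$ the \emph{nodes}. The candidate curve $D_r$ passes through the nodes and vanishes beyond $p_{N+1}$. Between consecutive nodes $(s,t)$ and $(s',t')$, at the price $p=(1-\theta)s+\theta s'$ with $0<\theta<1$, it is given by
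\begin{equation}\label{eq:Dr}
D_r(p)=t'\quad\text{if }\Cb=\Gb,
\qquad\qquad
\frac{1}{D_r(p)}=\frac{1-\theta}{t}+\frac{\theta}{t'}\quad\text{if }\Cb=\Fb.
\end{equation}
These are the objects of BBM. In their notation, $1/\ell_j=\overline G_{\Fb,j}$ for $0\le j\le N-1$, $u(r)=\overline U_{\Cb}(r-\mid\I)$ and $D_r(p)=\overline F_{\Cb}(p-\mid r,\I)$.\footnote{Their formulas need two boundary conventions, both built into \eqref{eq:u}. First, at an observed price the added rate is the observed one, as in the proof of their Proposition A-1. No other value is consistent with the data. Second, a chord gives no upper bound if it does not exist, if it ends at a zero rate, or where its extrapolation is not positive. This matters, for example, when $N=1$.}

\begin{lemma}[Feasibility]\label{lem:feasible}
Let $r\in[p_0,p_{N+1})$.
\begin{enumerate}
\item[(i)] Every $F\in\Cb(\I)$ satisfies $D_F(r)\le u(r)$, with equality if $r$ is one of the $p_i$.
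\item[(ii)] $D_r$ is the demand curve of a distribution $F_r\in\Cb(\I)$.
\end{enumerate}
\end{lemma}

Thus $F_r$ has the largest feasible demand at $r$. The next result, which is the heart of the proof, shows that it also has the smallest demand at every other price, relative to demand at $r$.

\begin{proposition}[Scaling inequality]\label{prop:scaling}
Let $F\in\Cb(\I)$ and let $r$ be any price with $D_F(r)>0$. Then
\begin{equation}\label{eq:scaling}
\frac{D_r(p)}{u(r)}\le\frac{D_F(p)}{D_F(r)}\qquad\text{for all }p\in[\lb,\ub].
\end{equation}
\end{proposition}

The reason is that multiplying $D_F$ by $u(r)/D_F(r)\ge1$ places it on or above every node. The scaled curve need not fit the data, and it may exceed $1$. It is nonetheless still monotone and, in the regular case, still has a convex reciprocal. Hence it stays above the interpolation \eqref{eq:Dr}.

\subsection{Main Characterization}\label{sec:main}

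Taking $r$ to be an optimal price of $F$ in \eqref{eq:scaling} gives the reduction.

\begin{theorem}[Reduction of Nature's problem; BBM, Theorem 1]\label{thm:main}
Let $\Cb\in\{\Gb,\Fb\}$ and suppose that $\Cb(\I)$ is non-empty. For every mechanism $\Psi$,
\begin{equation}\label{eq:main}
\inf_{F\in\Cb(\I)}\Ratio(\Psi,F)=\inf_{r\in\Sb(\I)}\Ratio(\Psi,F_r).
\end{equation}
More precisely, if $r$ is an optimal price of $F\in\Cb(\I)$, then $\opt(F_r)=r\,u(r)\ge\opt(F)$ and
\begin{equation}\label{eq:pointwise}
\frac{\Rev(p\mid F_r)}{\opt(F_r)}\le\frac{\Rev(p\mid F)}{\opt(F)}\qquad\text{for all }p\in[\lb,\ub].
\end{equation}
\end{theorem}

The comparison \eqref{eq:pointwise} holds price by price, so the mechanism plays no role until the final integration. Since every $F_r$ is feasible, the infimum in \eqref{eq:main} is also unchanged if $r$ ranges over all positive prices in $[p_0,p_{N+1})$. One therefore need not compute $\Sb(\I)$.

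Replacing $F$ by $F_r$ lowers the ratio and raises the benchmark, both weakly. This gives the reduction for the $\lambda$-regret $R_\lambda(\Psi,F)=\lambda\,\opt(F)-\Rev(\Psi,F)$, and in particular for absolute regret ($\lambda=1$).

\begin{corollary}[Regret; BBM, Theorem A-1]\label{cor:regret}
If $\lambda\ge\inf_{F\in\Cb(\I)}\Ratio(\Psi,F)$, then
\[
\sup_{F\in\Cb(\I)}R_\lambda(\Psi,F)=\sup_{r\in\Sb(\I)}R_\lambda(\Psi,F_r).
\]
\end{corollary}

\section{Near-optimal Policy on an Arbitrary Grid}\label{sec:lp}

We now turn to the seller's problem, whose value is $V=\sup_\Psi\inf_{F\in\Cb(\I)}\Ratio(\Psi,F)$. BBM approximate $V$ by tracking how $F_r$ changes as $r$ moves within a grid cell. This requires a grid that contains the observed prices and the switching points of the envelope. Proposition~\ref{prop:scaling} lets us avoid that analysis, because it can be applied at the grid point just below the optimal price.

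Take any grid $p_0=a_0<\dots<a_M=p_{N+1}$, and let $\Delta=\max_k(a_{k+1}-a_k)$. Consider the linear program over $\lambda\in[0,1]$ and probability vectors $(\psi_0,\dots,\psi_{M-1})$ given by
\begin{equation}\label{eq:lp}
\max\ \lambda\qquad\text{s.t.}\qquad
\lambda\,a_{k+1}\,u(a_k)\le\sum_{j=0}^{M-1}\psi_j\,a_j\,D_{a_k}(a_j),\qquad k=0,\dots,M-1.
\end{equation}

\begin{theorem}\label{thm:lp}
Let $\Cb\in\{\Gb,\Fb\}$ and suppose that $R=\max_ip_iq_i>0$. Let $(\lambda^*,\psi^*)$ solve \eqref{eq:lp}, and let $\Psi^*$ post the price $a_j$ with probability $\psi_j^*$. Then
\[
\lambda^*\le\inf_{F\in\Cb(\I)}\Ratio(\Psi^*,F)\le V\le\lambda^*+\frac{2\Delta}{R}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lp}. A uniform grid gives the $O(1/M)$ rate of BBM. Their grid covers only $\Sb(\I)$, whereas ours covers $[p_0,p_{N+1}]$. In return, our error constant depends on the data only through the best observed revenue.

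\section{Conclusion}

The reduction of BBM follows from one property of their candidates: among feasible distributions, $F_r$ maximizes demand at $r$ and minimizes all other demands relative to it. The property holds because scaling preserves both the monotonicity of demand and the convexity of its reciprocal. The ratio reduction, the regret reduction and a certified discretization each follow from it in a few lines.

\appendix

\section{Proof of Results in Section~\ref{sec:reduction}}\label{app:reduction}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove feasibility, then the scaling inequality, then the theorem. The classical Lemma~\ref{lem:convex} is proved in Appendix~\ref{app:aux}.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:feasible}}]
Fix $F\in\Cb(\I)$, and let $r\in[p_i,p_{i+1})$.

\emph{Case $\Cb=\Gb$.} We have $D_F(r)\le D_F(p_i)=q_i=u(r)$, with equality if $r=p_i$. The rates at the nodes are non-increasing, so $D_r$ is a left-continuous, non-increasing step function through the data.

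\emph{Case $\Cb=\Fb$.} The function $h=1/D_F$ is convex and non-decreasing, so it stays convex when extended by the constant $1$ to the left of $p_0$. A convex function lies below a chord between the chord's endpoints, and above the chord's line elsewhere. Together with $h\ge1$, this gives
\begin{equation}\label{eq:sandwich}
\max\{\ell_{i-1}(r),\ell_{i+1}(r)\}=\frac1{u(r)}\le h(r),
\qquad\text{and}\qquad h(r)\le\ell_i(r)\ \text{ if }i<N.
\end{equation}
If $r=p_i$, then $\ell_{i-1}(r)=1/q_i=h(r)$, so the first inequality is an equality. This proves (i).

For (ii), consider the polygonal line through the points $(p_j,1/q_j)$, $0\le j\le N$, preceded by a horizontal ray at height $1$. It is inscribed in the graph of $h$, so it is convex. If $r\neq p_i$, add the vertex $(r,1/u(r))$. This can affect only the turns at $p_i$, at $r$ (if $i<N$) and at $p_{i+1}$ (if $i<N-1$). By \eqref{eq:sandwich}, the new vertex is on or above $\ell_{i-1}$, on or below $\ell_i$, and on or above $\ell_{i+1}$, respectively. Hence the slope does not decrease at any of these turns. The resulting line is convex, and it is non-decreasing because it starts flat. The function $1/D_r$ follows this line up to and including its last vertex, and is infinite afterwards. So $D_r$ is a demand curve through the data, and it is regular by Lemma~\ref{lem:convex}.
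\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:scaling}}]
Since $D_F(r)>0$, we have $r<p_{N+1}$. Let $c=u(r)/D_F(r)$, so that $c\ge1$ by Lemma~\ref{lem:feasible}(i). We must show that $D_r\le cD_F$. This holds at each $p_i$ because $c\ge1$, at $r$ by the choice of $c$, and beyond $p_{N+1}$ because $D_r$ vanishes there. Any other price has the form $p=(1-\theta)s+\theta s'$ with $0<\theta<1$, for consecutive nodes $(s,t)$ and $(s',t')$. If $\Cb=\Gb$, monotonicity gives
\[
D_r(p)=t'\le cD_F(s')\le cD_F(p).
\]
If $\Cb=\Fb$, convexity of $1/D_F$ gives
\[
\frac1{cD_F(p)}\le\frac{1-\theta}{cD_F(s)}+\frac{\theta}{cD_F(s')}\le\frac{1-\theta}{t}+\frac{\theta}{t'}=\frac1{D_r(p)}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $F\in\Cb(\I)$ have optimal price $r$. Then $r\in\Sb(\I)$ and $rD_F(r)=\opt(F)>0$. Multiplying \eqref{eq:scaling} by $p/r$ gives
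\[
\frac{\Rev(p\mid F_r)}{r\,u(r)}\le\frac{\Rev(p\mid F)}{\opt(F)}\le1\qquad\text{for all }p.
\]
The left side equals $1$ at $p=r$. Hence $\opt(F_r)=r\,u(r)\ge rD_F(r)=\opt(F)$, and the display is \eqref{eq:pointwise}. Integrating against $\Psi$ gives $\Ratio(\Psi,F_r)\le\Ratio(\Psi,F)$, which proves ``$\ge$'' in \eqref{eq:main}. The inequality ``$\le$'' holds because every $F_r$ is feasible, by Lemma~\ref{lem:feasible}(ii).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:regret}}

\begin{proof}[\textbf{Proof}]
Let $m=\sup_{r\in\Sb(\I)}R_\lambda(\Psi,F_r)$. Since the candidates are feasible, it suffices to show that $R_\lambda(\Psi,F)\le m$ for every $F\in\Cb(\I)$. Write
\[
R_\lambda(\Psi,F)=\opt(F)\cdot\bigl(\lambda-\Ratio(\Psi,F)\bigr).
\]
By \eqref{eq:main} and the assumption on $\lambda$, for each $\varepsilon>0$ some $r\in\Sb(\I)$ has $\Ratio(\Psi,F_r)\le\lambda+\varepsilon$, and therefore $R_\lambda(\Psi,F_r)\ge-\varepsilon\ub$. Thus $m\ge0$, which settles the case $R_\lambda(\Psi,F)\le0$. Otherwise both factors above are positive. By Theorem~\ref{thm:main}, neither decreases when $F$ is replaced by $F_r$, where $r$ is an optimal price of $F$.
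\end{proof}

\subsection{Auxiliary Result and its Proof}\label{app:aux}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:convex}}]
Let $a$ and $b$ be the smallest and largest points of the support of $F$, and let $h=1/D_F$. The function $h$ is non-decreasing and left-continuous. It equals $1$ up to $a$, is finite below $b$, and is infinite beyond $b$. If $a=b$, both properties hold, so assume that $a<b$.

Suppose that $F$ is regular. Fix $s\in(a,b)$ and let $t=\phi(s)<s$. On $(\max\{a,t\},b)$, the function $h(v)/(v-t)$ is locally absolutely continuous, with derivative
\[
\frac{f(v)\,h(v)^2\,\bigl(\phi(v)-t\bigr)}{(v-t)^2}
\]
almost everywhere. It is therefore minimized at $s$, so $h(v)\ge h(s)(v-t)/(s-t)$ on that interval. The same inequality is trivial for $v\le t$. Thus $h$ has a supporting line at every point of $(a,b)$ and is convex there. Since $h$ is continuous at $a$, the properties listed above extend convexity to $[\lb,\ub]$.

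Conversely, suppose that $h$ is convex. Being also non-decreasing, it is locally Lipschitz on $[\lb,b)$. So below $b$ the distribution has density $f=h'/h^2$, where $h'$ is the right derivative. On $(a,b)$ we have $h>h(\lb)$, hence $h'>0$ and $\phi(v)=v-h(v)/h'(v)$. For $a<s<s'<b$, the supporting line at $s'$ gives $h(s)\ge h'(s')\bigl(s-\phi(s')\bigr)$. Therefore
\[
s-\phi(s')\le\frac{h(s)}{h'(s')}\le\frac{h(s)}{h'(s)}=s-\phi(s),
\]
and $\phi$ is non-decreasing.
\end{proof}

\section{Proof of Results in Section~\ref{sec:lp}}\label{app:lp}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lp}}]
The middle inequality holds by the definition of $V$.

\emph{Step 1: the certificate.} Let $F\in\Cb(\I)$ have an optimal price in $[a_k,a_{k+1})$. By monotonicity, $0<\opt(F)\le a_{k+1}D_F(a_k)$. Proposition~\ref{prop:scaling} with $r=a_k$, followed by the $k$-th constraint of \eqref{eq:lp}, gives
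\[
\Rev(\Psi^*,F)\ge\frac{D_F(a_k)}{u(a_k)}\,\Rev(\Psi^*,F_{a_k})\ge\lambda^*a_{k+1}D_F(a_k)\ge\lambda^*\opt(F).
\]

\emph{Step 2: the gap.} Let $\Psi$ be any mechanism, let $\rho$ be its worst-case ratio, and set $\lambda=\rho-2\Delta/R$. We show that $\lambda\le\lambda^*$, and we may assume that $\lambda\ge0$. Round each price down to the nearest of $a_0,\dots,a_{M-1}$, and let $\psi$ be the resulting probability vector. Against a feasible distribution, this loses at most $\Delta$ in revenue. Indeed, a price below $p_{N+1}$ falls by at most $\Delta$ and sells at least as often, while any other price earned nothing.

Let $o_k=\opt(F_{a_k})$. Since $F_{a_k}$ is feasible, $o_k\ge R$. Moreover, $a_{k+1}u(a_k)\le a_ku(a_k)+\Delta\le o_k+\Delta$. Using $0\le\lambda\le1$, we obtain
\[
\lambda\,a_{k+1}u(a_k)\le\lambda o_k+\Delta\le\rho\,o_k-\Delta\le\Rev(\Psi,F_{a_k})-\Delta\le\sum_{j=0}^{M-1}\psi_j\,a_j\,D_{a_k}(a_j).
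\]
So $(\lambda,\psi)$ is feasible in \eqref{eq:lp}, and $\rho\le\lambda^*+2\Delta/R$. Taking the supremum over $\Psi$ completes the proof.
\end{proof}

\end{document}
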